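\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,mathtools}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}_a}
\newcommand{\AR}{\mathscr{A{\!}R}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The arc-analytic extension theorem]{A short proof of the extension theorem\\ for arc-analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adamus and Seyedinejad that semialgebraic arc-analytic functions extend from arc-symmetric subsets of $\R^n$ to $\R^n$. The function is first extended away from a smaller algebraic set, and the result is then corrected by an explicit rational factor.
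\end{abstract}
\maketitle


\section{Introduction}
\label{sec:intro}

Semialgebraic arc-analytic functions, introduced by Kurdyka \cite{Ku}, behave in many ways like the regular functions of complex algebraic geometry. For instance, they extend from the closed sets of their natural topology to the ambient space. The purpose of this note is to simplify the proof of that fact.

An \emph{arc} will mean a real analytic map defined on an open interval. A semialgebraic set $X\subset\R^n$ is \emph{arc-symmetric}, or \emph{$\AR$-closed}, if every arc in $\R^n$ that maps some non-empty open subinterval into $X$ lies entirely in $X$. A function $f:X\to\R$ is \emph{arc-analytic} if its composite with each arc in $X$ is analytic. We write $\A(X)$ for the ring of arc-analytic functions on $X$ with semialgebraic graph, and $\I(X)$ for the kernel of the restriction map $\A(\R^n)\to\A(X)$.
\medskip

Adamus and Seyedinejad conjectured the following result in \cite{AS1} and proved it in \cite{AS2}.

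\begin{theorem}
\label{thm:main}
For every $\AR$-closed set $X\subset\R^n$ and every $f\in\A(X)$, there is $F\in\A(\R^n)$ with $F|_X=f$. Thus restriction induces an isomorphism of $\R$-algebras
\[
\A(\R^n)/\I(X)\simeq\A(X)\,.
\]
\end{theorem}

The only proof known to us is the original one; the recent paper \cite{AACV}, which treats more general ambient sets, quotes the theorem from \cite{AS2}. That proof constructs a Nash function on a modification of $\R^n$ which vanishes on all the exceptional divisors and therefore descends to $\R^n$. To arrange this, it uses two embedded desingularizations, Kurdyka's description of $\AR$-closed sets on a resolution \cite[Thm.\,2.6]{Ku}, the theorem of Bierstone and Milman \cite{BM1} that arc-analytic functions become Nash after blowing up, its refinement by Kurdyka and Parusi\'nski \cite{KuPa} which controls the centres, the gluing theorem of Baro, Fernando and Ruiz \cite{BFR} for Nash functions on monomial singularities, and Efroymson's extension theorem.

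We do not blow up $\R^n$, and we impose no condition along exceptional divisors. We extend $f$ only outside a proper algebraic subset $Z$ of the Zariski closure $\overline{X}^{\Zar}$, with no control over $Z$ or over the limits of the extension at $Z$. After subtracting an extension of $f|_{X\cap Z}$, we restore continuity by a rational factor. Arc-analyticity then follows, because a continuous meromorphic function of one variable is analytic. Beyond the basic facts recalled below, the argument needs one application of Hironaka's theorem, with no condition on the centres, and Efroymson's theorem for a nonsingular algebraic set. The other four theorems listed above are not used.

\begin{remark}
\label{rem:credit}
The ideas that we combine have the following sources. The induction and the rational factor are modelled on the extension of hereditarily rational functions by Koll\'ar and Nowak \cite[Prop.\,10]{KN} (see also \cite{No}). Our Lemma~\ref{lem:factor} is a version of their device for arbitrary continuous semialgebraic functions, proved without blowing up. The closest precursor of Lemma~\ref{lem:generic} is \cite[\S\,5]{AS1}, where the theorems of Bierstone--Milman and Efroymson are used to extend a suitable multiple of $f$. The part of the Bierstone--Milman theorem that we need is proved directly, by the classical Abhyankar--Jung argument (Lemma~\ref{lem:local}); for this use of fractional power series, compare Parusi\'nski \cite{Pa}. Functions meromorphic along arcs appear in \cite{KuPa}.
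\end{remark}
\medskip

Section~\ref{sec:prelim} states the results that we quote, and Section~\ref{sec:proof} contains the proof. In Section~\ref{sec:application}, we recover the main theorem of \cite{AS1} as a corollary.


\section{Preliminaries}
\label{sec:prelim}

\subsection{Semialgebraic functions}

We use the following facts from \cite[Ch.\,2]{BCR}.
\begin{itemize}
\item[(a)] A semialgebraic set and its Zariski closure have the same dimension. A semialgebraic function on an algebraic set of dimension $k$ is continuous outside an algebraic subset of dimension less than $k$.
\item[(b)] A continuous semialgebraic function on a closed semialgebraic subset of $\R^m$ has a continuous semialgebraic extension to $\R^m$ (\cite[Prop.\,2.6.9]{BCR}).
\item[(c)] A function as in (b) is bounded in absolute value by $C(1+\|x\|^2)^N$, for some $C>0$ and $N\in\N=\{0,1,\dots\}$ (\cite[Prop.\,2.6.2]{BCR}).
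\end{itemize}
By an \emph{equation} of an algebraic set in $\R^n$ we mean a non-negative polynomial with that zero set. A \emph{regular} function on a set is a quotient of polynomials whose denominator has no zeros in that set.

\subsection{Functions meromorphic along arcs}

By curve selection, an $\AR$-closed set $X$ is closed and the elements of $\A(X)$ are continuous, in the Euclidean topology (\cite[Rem.\,1.3, Prop.\,5.1]{Ku}). Algebraic sets are $\AR$-closed, and so are finite unions and intersections of $\AR$-closed sets.

Let $Z\subset\R^n$ be algebraic. If an arc $\gamma$ in $\R^n$ does not lie in $Z$, then $\gamma^{-1}(Z)$ is discrete. Let $\M(Z)$ be the ring of continuous semialgebraic functions $u$ on $\R^n\setminus Z$ such that, for every such arc, $u\circ\gamma$ is meromorphic on the whole domain of $\gamma$. This ring contains the regular functions on $\R^n\setminus Z$ and the restrictions of the elements of $\A(\R^n)$. If $Z\subset Z'$, then restriction maps $\M(Z)$ into $\M(Z')$. Moreover:
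\begin{itemize}
\item[(d)] If $u\in\M(Z)$ and the extension of $u$ by zero to $\R^n$ is continuous, then this extension belongs to $\A(\R^n)$.
\end{itemize}
Indeed, it vanishes along the arcs in $Z$, and along any other arc it is meromorphic and continuous, hence analytic.

\subsection{Desingularization and Nash functions}

Let $V\subset\R^n$ be an irreducible algebraic set of dimension $k$, and let $q$ be a polynomial that is not identically zero on $V$. Hironaka's theorem (\cite{Hi}, see also \cite{BM2}) provides a projective birational morphism from a nonsingular variety to $V$ under which $q$ acquires normal crossings. Such a morphism is the blowing-up of an ideal $(a_0,\dots,a_s)$, so on real points the theorem reads as follows.
\begin{itemize}
\item[(H)] There are a nonsingular $k$-dimensional algebraic set $M\subset V\times\mathbb{RP}^s$, with projection $\pi:M\to V$, and polynomials $a_0,\dots,a_s$, not all identically zero on $V$, with two properties. If the $a_i$ do not all vanish at $x\in V$, then $(x,[a_0(x):\dots:a_s(x)])\in M$. Each point of $M$ is the origin of local analytic coordinates in which $q\circ\pi$ is a monomial times a unit.
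\end{itemize}
We regard $M$ as a nonsingular algebraic subset of $\R^n\times\R^{(s+1)^2}$, by means of the embedding $[\xi]\mapsto(\xi_i\xi_j/\|\xi\|^2)_{i,j}$ of $\mathbb{RP}^s$ (\cite[Thm.\,3.4.4]{BCR}).

A \emph{Nash function} is one that is analytic and semialgebraic. We need this case of Efroymson's theorem (\cite{E}, \cite[Thm.\,8.9.12, Cor.\,8.9.13]{BCR}).
\begin{itemize}
\item[(E)] Every Nash function on a nonsingular algebraic subset of $\R^m$ is the restriction of a Nash function on $\R^m$.
\end{itemize}


\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We begin with the rational factor.

\begin{lemma}
\label{lem:factor}
Let $Z\subset Y$ be algebraic sets in $\R^n$. Let $u$ and $b>0$ be continuous semialgebraic functions on $\R^n\setminus Z$, with $|u|<b$ on $Y\setminus Z$. Then there is a regular function $\theta$ on $\R^n\setminus Z$ such that $\theta=1$ on $Y\setminus Z$ and $|\theta u|\leq b$ on $\R^n\setminus Z$.
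\end{lemma}

\begin{proof}
Let $p$ and $h$ be equations of $Y$ and $Z$. The function $\max(|u|/b-1,0)$ vanishes in a neighbourhood of $Y\setminus Z$, so it equals $pw$ for a continuous semialgebraic function $w$ on $\R^n\setminus Z$. Identify $\R^n\setminus Z$ with the closed set $\{(x,t):th(x)=1\}$. By (c), we have $w\leq W\coloneqq C(1+\|x\|^2+h^{-2})^N$ for some $C>0$ and $N\in\N$. Hence $|u|\leq(1+pW)\,b$, and we take $\theta\coloneqq1/(1+pW)$.
\end{proof}

Let $D\subset\C$ be the open unit disc, and put $I=(-1,1)$, $D_*=D\setminus\{0\}$ and $I_*=I\setminus\{0\}$.

\begin{lemma}
\label{lem:local}
Let $v:I_*^k\to\R$ be a continuous function such that:
\begin{itemize}
\item[(i)] $P(y,v(y))=0$, where $P(y,T)$ is a monic polynomial in $T$, with coefficients holomorphic in $D_*^k$, whose discriminant has no zeros in $D_*^k$;
\item[(ii)] for every line $\ell$ meeting $I_*^k$, the function $v|_{\ell\cap I_*^k}$ extends analytically to the segment $\ell\cap I^k$.
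\end{itemize}
Then $v$ extends analytically to $I^k$.
\end{lemma}

\begin{proof}
The roots of $P$ form an unramified covering of $D_*^k$, of degree $d$, say. Put $m=d!$. The substitution $y=(z_1^m,\dots,z_k^m)$ acts on the fundamental group $\Z^k$ as multiplication by $m$, so it makes the covering trivial. Since $v$ is continuous and $(0,1)^k$ is connected, one of the resulting holomorphic roots satisfies
\[
v(z_1^m,\dots,z_k^m)=\sum_{\alpha\in\Z^k}c_\alpha z^\alpha\qquad\text{for }z\in(0,1)^k,
\]
where the right-hand side is the Laurent expansion of that root in $D_*^k$.

Fix $z_2,\dots,z_k\in(0,1)$. By (ii), for small $z_1>0$ the left-hand side is a convergent power series in $z_1^m$. Thus, if $j\notin m\N$, the coefficient of $z_1^j$ on the right vanishes on $(0,1)^{k-1}$, and hence on $D_*^{k-1}$. The same applies to the other variables, so $c_\alpha=0$ unless $\alpha\in m\N^k$. Therefore $\widetilde{v}(y)\coloneqq\sum_{\beta\in\N^k}c_{m\beta}\,y^\beta$ converges in $D^k$ and equals $v$ on $(0,1)^k$. Every point of $I_*^k$ lies on a line meeting $(0,1)^k$, so (ii) and the identity principle give $\widetilde{v}=v$ on $I_*^k$.
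\end{proof}

\begin{lemma}
\label{lem:generic}
Let $X\subset\R^n$ be $\AR$-closed, let $f\in\A(X)$, and let $f_0$ be the extension of $f$ by zero to $\R^n$. For every irreducible algebraic set $V\subset\R^n$, there are an algebraic set $Z\subsetneq V$ and $\Phi\in\M(Z)$ such that $\Phi=f_0$ on $V\setminus Z$.
\end{lemma}

\begin{proof}
Let $k=\dim V$, let $\R[V]$ be the ring of polynomial functions on $V$, and let $\R(V)$ be its field of fractions. The graph of $f_0|_V$ has dimension $k$, so by (a) some non-zero element of $\R[V][T]$ vanishes on it. Let $P\in\R(V)[T]$ be the monic square-free part of that element. Using (a) again, choose a polynomial $q$, not identically zero on $V$, such that the coefficients of $P$ and the reciprocal of its discriminant lie in $\R[V][1/q]$, and such that the restriction of $f_0$ to $V_*\coloneqq V\setminus q^{-1}(0)$ is a continuous root of $P$. Apply (H) to $V$ and $q$. Then $M_*\coloneqq\pi^{-1}(V_*)$ is open and dense in $M$, and $v\coloneqq f_0\circ\pi|_{M_*}$ is continuous.

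We claim that $v$ extends analytically to $M$. By density of $M_*$, the claim is local. Take coordinates as in (H), rescaled so that they range over $I^k$, that $\pi$ and the unit extend holomorphically to $D^k$, and that the unit has no zeros there. Then $q\circ\pi$ has no zeros in $D_*^k$, so the pull-back of $P$ satisfies condition (i) of Lemma~\ref{lem:local}. For (ii), consider the arc $\pi|_{\ell\cap I^k}$. If it lies in $X$, then its composite with $f$ is the required extension. If not, then by arc-symmetry it maps a dense subset of $\ell\cap I^k$ outside $X$, so $v=0$ on $\ell\cap I_*^k$ by continuity. Lemma~\ref{lem:local} now gives an analytic function on $I^k$ which equals $v$ on $I_*^k$, and hence on $I^k\cap M_*$. This proves the claim.

The extension is Nash, since its graph is the closure of the graph of $v$. By (E), it is the restriction of a Nash function $G$ on $\R^n\times\R^{(s+1)^2}$. Let $p$ be an equation of $V$, put $A=a_0^2+\dots+a_s^2$ and $Z=\{x\in V:q(x)A(x)=0\}\subsetneq V$, and define
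\[
r(x)\coloneqq\left(\frac{a_i(x)a_j(x)}{A(x)+p(x)}\right)_{i,j},\qquad
\Phi(x)\coloneqq G(x,r(x))\qquad\text{for }x\in\R^n\setminus Z\,.
\]
If $x\in V\setminus Z$, then $(x,r(x))\in M_*$, so $\Phi(x)=f_0(x)$. The map $r$ is regular and bounded. Along an arc not lying in $Z$ it is therefore meromorphic and bounded, so it extends analytically, and hence so does $\Phi$. Thus $\Phi\in\M(Z)$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}
We use noetherian induction on the algebraic set $Y=\overline{X}^{\Zar}$, the case $Y=\varnothing$ being trivial. Let $V$ be an irreducible component of $Y$. Apply Lemma~\ref{lem:generic} to $f$ and to the constant function $1\in\A(X)$, and let $Z$ be the union of the two resulting subsets of $V$ and the other components of $Y$. Then $Z\subsetneq Y$, and we have $\Phi,\chi\in\M(Z)$ with
\begin{equation}
\label{eq:pair}
(\Phi,\chi)=\begin{cases}(f,1)&\text{on }X\setminus Z\,,\\ (0,0)&\text{on }Y\setminus(X\cup Z)\,.\end{cases}
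\end{equation}

By induction, there is $g\in\A(\R^n)$ with $g=f$ on $X\cap Z$. The function equal to $f-g$ on $X$ and to $0$ on $Z$ is then continuous on the closed set $X\cup Z$. By (b), it has a continuous semialgebraic extension $\varphi$ to $\R^n$. Let $h$ be an equation of $Z$, and put
\[
b\coloneqq|\varphi|+h\,,\qquad u\coloneqq\Phi-\chi g\in\M(Z)\,.
\]
The function $b$ is continuous on $\R^n$, and its zero set is $Z$. By \eqref{eq:pair}, $u$ equals $\varphi$ on $X\setminus Z$ and vanishes on the rest of $Y\setminus Z$, so $|u|<b$ on $Y\setminus Z$. Take $\theta$ from Lemma~\ref{lem:factor}. Since $|\theta u|\leq b$, the extension of $\theta u\in\M(Z)$ by zero is continuous. By (d), the function
\[
F\coloneqq\begin{cases}g+\theta\,(\Phi-\chi g)&\text{on }\R^n\setminus Z\,,\\ g&\text{on }Z\end{cases}
\]
belongs to $\A(\R^n)$. On $X\cap Z$ we have $F=g=f$. On $X\setminus Z$ we have $\theta=\chi=1$, so $F=\Phi=f$.
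\qed

\begin{remark}
\label{rem:nash}
The functions $\Phi$, $\chi$ and $\theta$ constructed above are Nash outside $Z$. By induction, $F$ can therefore be taken Nash outside $\overline{X}^{\Zar}$. The construction of \cite{AS2}, which keeps track of the centres, locates the non-analytic points of $F$ more precisely. That information is not part of Theorem~\ref{thm:main}, and we do not recover it.
\end{remark}


\section{An immediate application}
\label{sec:application}

We have not used the solution of Kurdyka's conjecture given in \cite[Thm.\,1]{AS1}, and it now follows quickly. (It is shown in \cite{AACV}, in greater generality, that the extension property implies this statement.)

\begin{corollary}
\label{cor:zero}
Every $\AR$-closed set $X\subset\R^n$ is the zero set of an element of $\A(\R^n)$.
\end{corollary}

\begin{proof}
We use the same induction, with $Y$, $Z$, $h$ and $\chi$ as in the proof of Theorem~\ref{thm:main}. Let $p$ be an equation of $Y$, and put $\psi=p+(1-\chi)^2$. By (d), the extension $\Psi$ of $h\psi/(1+\psi)$ by zero belongs to $\A(\R^n)$. By \eqref{eq:pair}, its zero set is $X\cup Z$.

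By induction, $X\cap Z$ is the zero set of some $g\in\A(\R^n)$. Each arc in $X\cup Z$ lies in $X$ or in $Z$, so the function equal to $0$ on $X$ and to $g$ on $Z$ belongs to $\A(X\cup Z)$. Extend it to $F\in\A(\R^n)$ by Theorem~\ref{thm:main}. The zero set of $F^2+\Psi^2$ is $X$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AACV} J. Adamus, M. R. Aharonian, S. Coverdale and J. Visscher, \emph{Arc-analytic functions on locally closed semialgebraic sets}, preprint (2026), arXiv:2609.16638.

\bibitem{AS1} J. Adamus and H. Seyedinejad, \emph{A proof of Kurdyka's conjecture on arc-analytic functions}, Math. Ann. \textbf{369} (2017), 387--395; arXiv:1701.02712.

\bibitem{AS2} J. Adamus and H. Seyedinejad, \emph{Extensions of arc-analytic functions}, Math. Ann. \textbf{371} (2018), 685--693; arXiv:1706.06431.

\bibitem{BFR} E. Baro, J. F. Fernando and J. M. Ruiz, \emph{Approximation on Nash sets with monomial singularities}, Adv. Math. \textbf{262} (2014), 59--114.

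\bibitem{BM1} E. Bierstone and P. D. Milman, \emph{Arc-analytic functions}, Invent. Math. \textbf{101} (1990), 411--424.

\bibitem{BM2} E. Bierstone and P. D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Ergeb. Math. Grenzgeb. (3), vol.~36, Springer, Berlin, 1998.

\bibitem{E} G. Efroymson, \emph{The extension theorem for Nash functions}, in: G\'eom\'etrie alg\'ebrique r\'eelle et formes quadratiques (Rennes, 1981), Lecture Notes in Math., vol.~959, Springer, Berlin, 1982, 343--357.

\bibitem{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--326.

\bibitem{KN} J. Koll\'ar and K. Nowak, \emph{Continuous rational functions on real and $p$-adic varieties}, Math. Z. \textbf{279} (2015), 85--97; arXiv:1301.5048.

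\bibitem{Ku} K. Kurdyka, \emph{Ensembles semi-alg\'ebriques sym\'etriques par arcs}, Math. Ann. \textbf{282} (1988), 445--462.

\bibitem{KuPa} K. Kurdyka and A. Parusi\'nski, \emph{On the non-analyticity locus of an arc-analytic function}, J. Algebraic Geom. \textbf{21} (2012), 61--75.

\bibitem{No} K. J. Nowak, \emph{On hereditarily rational functions}, preprint (2012), arXiv:1211.6681.

\bibitem{Pa} A. Parusi\'nski, \emph{Subanalytic functions}, Trans. Amer. Math. Soc. \textbf{344} (1994), 583--595.

\end{thebibliography}

\end{document}
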